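# A short proof of universality for spiked sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Féral and Péché proved that the Baik–Ben Arous–Péché transition for diagonal spiked covariance matrices holds for non-Gaussian samples. We give a short proof that treats all three regimes, real and complex entries, and any fixed number of spikes by one Lindeberg interpolation. It uses no path counting, no local law, and no prior result on non-Gaussian matrices. The resolvent bounds needed for the interpolation are built into the test function, so they have to be checked only for Gaussian samples. The proof requires only five bounded moments and a vanishing third moment, and it removes the fourth-moment condition in the critical case.

## 1. Introduction

### The theorem

Let $X$ be a real or complex $N\times p$ random matrix, with $p\ge N$ and $p/N\to\gamma\in[1,\infty)$. Its *coordinates* $x_\nu$ are the entries $X_{ij}$ in the real case, and the numbers $\sqrt2\operatorname{Re}X_{ij}$ and $\sqrt2\operatorname{Im}X_{ij}$ in the complex case. We assume that the coordinates are independent, not necessarily identically distributed, and satisfy

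$$
\mathbb Ex_\nu=\mathbb Ex_\nu^3=0,\qquad \mathbb Ex_\nu^2=1,\qquad \mathbb E|x_\nu|^5\le C. \tag{M}
$$

Fix $r\ge0$ and $\pi_1\ge\dots\ge\pi_r>1$, and put

$$
\Sigma=\operatorname{diag}(\pi_1,\dots,\pi_r,1,\dots,1),\qquad V=p^{-1}\Sigma^{1/2}XX^*\Sigma^{1/2}.
$$

Eigenvalues are listed in decreasing order. Call a coordinate *spiked* if it lies in one of the first $r$ rows, and *ordinary* otherwise. In the supercritical regime we also assume

$$
\mathbb Ex_\nu^4=3\quad\text{for every spiked coordinate.} \tag{M4}
$$

Set $y=N/p$, $\rho=(1+\sqrt y)^2$, $\sigma_N=\sqrt y\,(1+\sqrt y)^{4/3}$ and $\pi_c=1+\gamma^{-1/2}$.

**Theorem 1.** *Assume (M), and let $k$ be the multiplicity of $\pi_1$.*

*(i) Suppose that $\pi_1>\pi_c$ and that (M4) holds. Put*
$$
\tau=\pi_1\Big(1+\frac{y}{\pi_1-1}\Big),\qquad \varsigma=\pi_1\Big(1-\frac y{(\pi_1-1)^2}\Big)^{1/2}.
$$
*Then $\big(\sqrt p\,(\lambda_i(V)-\tau)/\varsigma\big)_{i\le k}$ converges in law to the eigenvalues of a $k\times k$ GOE (real case) or GUE (complex case) matrix with off-diagonal variance $1$.*

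*(ii) Suppose that $X$ is complex, $\pi_1=\pi_c$ and $p/N-\gamma=o(N^{-1/3})$. Then $N^{2/3}(\lambda_1(V)-\rho)/\sigma_N$ converges in law to the distribution $F_k$ of [BBP, Definition 1.1].*

*(iii) Suppose that $\pi_1<\pi_c$ or $r=0$. Then for each fixed $K$, the vector $\big(N^{2/3}(\lambda_i(V)-\rho)/\sigma_N\big)_{i\le K}$ converges to the joint Tracy–Widom law of the $K$ largest GOE (real case) or GUE (complex case) eigenvalues.*

This contains the main results of Féral and Péché [FP, Theorems 1.5 and 1.6], with their variance $\sigma^2$ scaled to $1$. They assume symmetric sub-Gaussian entries and, in both (i) and (ii), Gaussian fourth moments for all entries.

Our normalization is that of [BBP]. In quoting the Gaussian theorem, [FP] write $\sqrt N$ for $\sqrt p$ and $1/\gamma$ for $y$ in (i), and omit the rate in (ii). These corrections are needed already for Gaussian entries [BBP, Theorems 1.1 and 1.2]. They cost no generality, because the next theorem transfers a Gaussian limit law whenever it holds, with no rate assumption on $p/N$.

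**Theorem 2.** *Assume (M). The spikes may depend on $N$, subject to $1<\pi_a\le C$. Fix $K$ and put $\xi=\big((\lambda_i(V)-\lambda_*)/\omega\big)_{i\le K}$, in one of two cases:*

- *(edge) $\omega=N^{-2/3}$ and $\lambda_*=\rho$;*
- *(outlier) $\omega=N^{-1/2}$, $\lambda_*\in[\rho,C]$ is deterministic, and (M4) holds.*

*Let $\xi^G$ be the same vector for standard Gaussian coordinates. If $\xi_1^G$ is tight, then*
$$
\mathbb E\varphi(\xi)-\mathbb E\varphi(\xi^G)\to0\qquad\text{for every }\varphi\in C_c^\infty(\mathbb R^K).
$$

### Previous proofs

There have been two approaches at the scale $N^{-2/3}$.

*The moment method.* Féral and Péché estimate joint moments of traces of powers of $V$, with exponents of order $N^{2/3}$. They add two gluing procedures and a generating-function analysis to the path counting of Soshnikov [S1, S2] and Péché [Pe]. Expansions in Chebyshev polynomials [FS], extended to deformed models in [LZ], organize this kind of counting by diagrams.

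*Local laws.* Part (iii) can be obtained from edge universality for $\Sigma=I$ [PY], the isotropic local law [BEKYY], and eigenvalue sticking [BKYY]. General subcritical populations are treated in [BPZ, LS, KY, DY] and recently in [CL]. These works need no third-moment condition, and [DY] has the optimal tail condition. All of them rest on a local law for the non-Gaussian matrix. They do not cover (ii), where the sticking estimate and the regularity assumption on the edge break down.

Part (i) was proved for i.i.d. entries by Bai and Yao [BY], using a separate central limit theorem for sesquilinear forms.

### What is new

The main contribution is the proof. It replaces path counting and local laws by one deterministic derivative inequality (Lemma 6) and crude Gaussian bounds (Proposition 3). Both are proved here in full. Universality for $\Sigma=I$ is part of the conclusion and is not an input.

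The statement also improves on [FP]. Condition (M) replaces symmetry and sub-Gaussian tails. Fourth moments need not match in (ii), and need match only in the spiked rows in (i).

Theorem 2 also covers the real critical case, which [FP] left open for lack of a Gaussian limit. Bloemendal and Virág [BV, Theorem 1.3] proved that $\xi^G$ converges in law in the edge scaling whenever each $N^{1/3}(1+\sqrt y-\pi_a)$ converges in $(-\infty,\infty]$. By Theorem 2, the same limit holds under (M).

### Cited inputs

As in [FP], the limit laws are identified by the Gaussian case. We use:

- **(G1)** Theorem 1(i) for Gaussian $X$ [BBP, Pa, BY]. The appendix recalls its proof in our normalization.
- **(G2)** Theorem 1(ii) for Gaussian $X$ [BBP, Theorems 1.1(a) and 1.2].
- **(G3)** Theorem 1(iii) for Gaussian $X$ and $r=0$ [Ja, Jo, S2].

We also use the bidiagonal form of a Gaussian matrix, stated in Section 4.

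### The idea and its sources

A Lindeberg argument needs resolvent bounds for every matrix along the interpolation, and these are usually supplied by a local law. We instead multiply the test function by a smooth cutoff that vanishes unless the bounds hold. Its derivatives are then bounded deterministically. Applying the same comparison to the cutoff alone shows that the bounds hold with high probability for $X$, since they do for the Gaussian matrix. The resolvent is taken at one real point above the spectrum, where it is positive definite.

Lindeberg's method was brought to random matrices by Chatterjee [Ch] and by Tao and Vu [TV], who also put cutoffs in their test functions. That fewer moments need match at the edge was exploited in [EYY]. We use the Bernoulli interpolation of Knowles and Yin [KY], who transfer local laws from the Gaussian case by a bootstrap over scales. Resolvent barriers appear in [BSS], and high resolvent powers are combined with trace inequalities in [BvH]. The finite-rank reduction in Section 4 is standard; see [Pa, BGM].

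## 2. Setup and three lemmas

Constants $c,C>0$ do not depend on $N$, and $N$ is large. "With high probability" (w.h.p.) means with probability tending to $1$. Inequalities between Hermitian matrices are in the positive semidefinite order, and $|A|=(A^2)^{1/2}$. In the setting of Theorem 2, put

$$
\ell=\log N,\qquad m=\lceil\ell^3\rceil,\qquad \eta=\ell\omega,\qquad z=\lambda_*+\eta,\qquad n=N+p .
$$

We write $a\lesssim b$ for $a\le C\ell^Cb$.

The $n\times n$ Hermitian matrix

$$
H=\frac1{\sqrt p}\begin{pmatrix}0&\Sigma^{1/2}X\\ X^*\Sigma^{1/2}&0\end{pmatrix}
$$

is linear in $x=(x_\nu)$. Its eigenvalues are $\pm\sqrt{\lambda_i(V)}$ together with $p-N$ zeros. On the bounded open set $\Omega=\{x:\lambda_1(V)<z\}$, define

$$
R=(\sqrt z-H)^{-1}>0,\qquad A_\nu=R^{1/2}(\partial_\nu H)R^{1/2}.
$$

The following is the only probabilistic information about $R$ that we need. It is proved in Section 4.

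**Proposition 3.** *In the setting of Theorem 2, let $X$ be Gaussian and $\xi_1^G$ tight. Then w.h.p. $x\in\Omega$ and*
$$
\|R\|\le C/\eta,\qquad \max_{i>r}R_{ii}\le C\ell^2 .
$$
*In the edge case, also $R_{ii}\le CN^{5/12}$ for all $i\le r$ w.h.p.*

In the next lemma it is essential that the fourth derivatives are summed before the supremum is taken.

**Lemma 4.** *Let $x$ have independent coordinates satisfying (M), and let $g$ be a standard Gaussian vector of the same dimension. Suppose $\mathbb Ex_\nu^4=3$ for all $\nu$ outside a set $I$. Then for every $f\in C_c^\infty$,*
$$
|\mathbb Ef(x)-\mathbb Ef(g)|\le C\Big\|\sum_{\nu\in I}|\partial_\nu^4f|\Big\|_\infty+C\sum_\nu\|\partial_\nu^5f\|_\infty .
$$

*Proof.* For $t\in[0,1]$, let $x^t$ be independent of $x$ and $g$, with independent coordinates of law $t\,\mathrm{Law}(x_\nu)+(1-t)\,\mathrm{Law}(g_\nu)$. Let $f_\nu(s)$ be the value of $f$ at $x^t$ with coordinate $\nu$ replaced by $s$. Differentiating the product measure gives

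$$
\frac d{dt}\mathbb Ef(x^t)=\sum_\nu\mathbb E\big[f_\nu(x_\nu)-f_\nu(g_\nu)\big].
$$

By Taylor expansion at $0$, the $\nu$-th term equals

$$
\tfrac1{24}(\mathbb Ex_\nu^4-3)\,\mathbb Ef_\nu^{(4)}(0)+O(\|\partial^5_\nu f\|_\infty).
$$

Moreover $|f_\nu^{(4)}(0)-\partial_\nu^4f(x^t)|\le|x^t_\nu|\,\|\partial_\nu^5f\|_\infty$. Sum over $\nu$ and integrate over $t$. ∎

**Lemma 5.** *Let $D,Q\ge0$. Let $U_1,\dots,U_l$ be Hermitian matrices that commute with $D$ and satisfy $|U_i|\le D$. If $m_1,\dots,m_l$ are positive integers with sum $m$, then*
$$
|\operatorname{Tr}(U_1Q^{m_1}\cdots U_lQ^{m_l})|\le\|D\|^{l-1}\operatorname{Tr}(DQ^m).
$$

*Proof.* By scaling, assume $\|D\|=1$. Write $U_i=D^{1/2}E_iD^{1/2}$ with $\|E_i\|\le1$, and put $Q_i=D^{1/2}Q^{m_i}D^{1/2}$. By cyclicity and Hölder's inequality for Schatten norms, the left side is

$$
|\operatorname{Tr}(E_1Q_1\cdots E_lQ_l)|\le\prod_i\big(\operatorname{Tr}Q_i^{m/m_i}\big)^{m_i/m}.
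$$

For a unit vector $v$, the vector $u=D^{1/2}v$ has norm at most $1$. Jensen's inequality therefore gives

$$
(v^*Q_iv)^{m/m_i}=(u^*Q^{m_i}u)^{m/m_i}\le u^*Q^mu.
$$

Summing over an orthonormal eigenbasis of $Q_i$ yields $\operatorname{Tr}Q_i^{m/m_i}\le\operatorname{Tr}(DQ^m)$. ∎

Call a function on $\Omega$ *admissible* if it is a finite sum of terms $\operatorname{Tr}[(PR^{\otimes q})^m]$, where $1\le q\le K$ and $P\ge0$ is a constant matrix. For a set $I$ of coordinates, put

$$
\alpha_I=\max_{\nu\in I}\|A_\nu\|,\qquad \theta_I=\Big\|\sum_{\nu\in I}|A_\nu|\Big\|.
$$

**Lemma 6.** *If $\Phi$ is admissible and $j\ge1$, then at every point of $\Omega$,*
$$
\sum_{\nu\in I}|\partial_\nu^j\Phi|\le j!\,(Km)^j\,\alpha_I^{j-1}\theta_I\,\Phi .
$$

*Proof.* It suffices to treat one term $\Phi=\operatorname{Tr}[(PR^{\otimes q})^m]$. Adding $s$ to $x_\nu$ changes $R$ to $R^{1/2}(1-sA_\nu)^{-1}R^{1/2}$. It therefore changes $\Phi$ to $\operatorname{Tr}[(U(s)Q)^m]$, where

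$$
U(s)=\big((1-sA_\nu)^{-1}\big)^{\otimes q},\qquad Q=(R^{1/2})^{\otimes q}P(R^{1/2})^{\otimes q}.
$$

Note that $U(0)=1$, that $Q\ge0$ does not depend on $\nu$, and that $\operatorname{Tr}Q^m=\Phi$. Let

$$
D_\nu=\sum_{i=1}^q1^{\otimes(i-1)}\otimes|A_\nu|\otimes1^{\otimes(q-i)} .
$$

Consider a tensor product of eigenvectors of $A_\nu$ with eigenvalues $a_1,\dots,a_q$. On it, $U(s)$ acts as $\prod_i(1-sa_i)^{-1}$ and $D_\nu$ acts as $\sum_i|a_i|$. Hence for $d\ge1$, the matrix $U^{(d)}(0)$ commutes with $D_\nu$ and

$$
|U^{(d)}(0)|\le d!\,D_\nu^d\le d!\,\|D_\nu\|^{d-1}D_\nu .
$$

By the product rule and cyclicity, $\partial_\nu^j\Phi$ is a sum of $m^j$ terms

$$
\operatorname{Tr}\big(U^{(d_1)}(0)Q^{m_1}\cdots U^{(d_l)}(0)Q^{m_l}\big),\qquad d_i,m_i\ge1,\quad \sum_i d_i=j,\quad\sum_i m_i=m.
$$

Lemma 5 bounds each term by $j!\,\|D_\nu\|^{j-1}\operatorname{Tr}(D_\nu Q^m)$. Now sum over $\nu\in I$, using $\|D_\nu\|\le q\alpha_I$ and $\sum_{\nu\in I}D_\nu\le q\theta_I$. ∎

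## 3. Proof of Theorem 2

**Step 1: the cutoff.** Put $w_i=\ell^3$ for $i>r$. For $i\le r$ put $w_i=w$, where $w=\ell N^{5/12}$ in the edge case and $w=N^{1/2}$ in the outlier case. Define

$$
\Psi=\operatorname{Tr}\big[(N^{-2/3}R)^m\big]+\sum_{i=1}^n(R_{ii}/w_i)^m .
$$

This function is admissible, because $R_{ii}^m=\operatorname{Tr}[(e_ie_i^*R)^m]$ for the standard basis vectors $e_i$. It tends to infinity at $\partial\Omega$, so $\{\Psi\le1\}$ is a compact subset of $\Omega$. On that set,

$$
\|R\|\le N^{2/3},\qquad R_{ii}\le w_i\quad(1\le i\le n). \tag{1}
$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Let $f_0=\chi(\log\Psi)$, extended by zero outside $\Omega$. Then $f_0\in C_c^\infty$. For Gaussian coordinates, Proposition 3 gives $\Psi\le2n(C/\ell)^m\to0$ w.h.p. Thus

$$
\mathbb Ef_0(g)\to1. \tag{2}
$$

**Step 2: smooth versions of the eigenvalues.** Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $R$, so that $\mu_q=(\sqrt z-\sqrt{\lambda_q(V)})^{-1}$ for $q\le K$. Put $\Phi_0=1$ and

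$$
\Phi_q=\sum_{i_1<\dots<i_q}(\mu_{i_1}\cdots\mu_{i_q})^m,\qquad
Y_q=\frac\ell m\log\frac{\Phi_q}{\Phi_{q-1}}+\ell\log\big(\sqrt z-\sqrt{\lambda_*}\big)
$$

for $1\le q\le K$. Each such $\Phi_q$ is admissible: take $P$ to be the projection onto antisymmetric tensors. Since $1\le\Phi_q/(\mu_1\cdots\mu_q)^m\le n^q$, we have uniformly on $\Omega$

$$
Y_q=h(\xi_q)+O(1/\ell),\qquad h(t)=-\ell\log\frac{\sqrt z-\sqrt{\lambda_*+t\omega}}{\sqrt z-\sqrt{\lambda_*}} .
$$

For bounded $t$, the last fraction is $(1-t/\ell)(1+O(\omega))$, so $h(t)\to t$ locally uniformly. Also $h$ is increasing, so $|Y_q|$ is large whenever $|\xi_q|$ is. As $\varphi$ is continuous with compact support, it follows that $\sup_\Omega|\varphi(Y)-\varphi(\xi)|\to0$.

Let $f=f_0\,\varphi(Y)$, again extended by zero. Then $f\in C_c^\infty$ and, uniformly in $x$,

$$
|\varphi(\xi)-f|\le\|\varphi\|_\infty(1-f_0)+o(1). \tag{3}
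$$

**Step 3: derivatives.** On $\Omega$, $f$ is a function of $\log\Psi,\log\Phi_1,\dots,\log\Phi_K$ whose derivatives up to order five are bounded uniformly in $N$. So for $1\le j\le5$, the chain rule bounds $|\partial_\nu^jf|$ by a constant times a sum of boundedly many products

$$
\prod_i\frac{|\partial_\nu^{j_i}\Xi_i|}{\Xi_i},\qquad \Xi_i\in\{\Psi,\Phi_1,\dots,\Phi_K\},\quad j_i\ge1,\quad\sum_i j_i=j .
$$

Bound every factor but the first by Lemma 6 for the set $\{\nu\}$. Then sum the first factor by Lemma 6 for the set $I$. This gives

$$
\sum_{\nu\in I}|\partial_\nu^jf|\lesssim\alpha_I^{j-1}\theta_I,\qquad\text{and in particular}\qquad|\partial_\nu^jf|\lesssim\|A_\nu\|^j. \tag{4}
$$

All derivatives of $f$ vanish outside $\{\Psi\le1\}$, so we may use (1) to estimate the right sides.

Suppose $\nu$ belongs to the entry $X_{a,b-N}$, and put $v_i=R^{1/2}e_i$. Then

$$
A_\nu=c_\nu v_av_b^*+\bar c_\nu v_bv_a^*,\qquad |c_\nu|\le CN^{-1/2},\qquad |v_i|^2=R_{ii},\qquad\sum_iv_iv_i^*=R.
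$$

Every square matrix $E$ satisfies $(E+E^*)^2\le2(EE^*+E^*E)$. Hence

$$
\|A_\nu\|\le C\Big(\frac{w_aw_b}N\Big)^{1/2},\qquad A_\nu^2\le\frac CN\big(w_b\,v_av_a^*+w_a\,v_bv_b^*\big). \tag{5}
$$

*Ordinary coordinates.* Let $I$ be the set of these $O(N^2)$ coordinates. By (5), $\alpha_I\lesssim N^{-1/2}$. Each index $a$ or $b$ occurs in $O(N)$ coordinates, so (5) and (1) also give

$$
\sum_{\nu\in I}A_\nu^2\le C\ell^3R\le C\ell^3N^{2/3}.
$$

Since $|A_\nu|\le N^{-2/3}+N^{2/3}A_\nu^2$, we obtain $\theta_I\lesssim N^{4/3}$. By (4),

$$
\sum_{\nu\text{ ordinary}}|\partial_\nu^4f|\lesssim N^{-3/2}N^{4/3}=N^{-1/6},\qquad
\sum_{\nu\text{ ordinary}}\|\partial_\nu^5f\|_\infty\lesssim N^{-1/2}.
$$

*Spiked coordinates.* There are $O(N)$ of these, and each has $\|A_\nu\|\lesssim(w/N)^{1/2}$. By (4),

$$
\sum_{\nu\text{ spiked}}|\partial_\nu^4f|\lesssim\frac{w^2}N,\qquad
\sum_{\nu\text{ spiked}}\|\partial_\nu^5f\|_\infty\lesssim N\Big(\frac wN\Big)^{5/2}\lesssim N^{-1/4}.
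$$

In the edge case, $w^2/N\lesssim N^{-1/6}$. In the outlier case, these fourth derivatives do not enter Lemma 4, because of (M4).

**Step 4: conclusion.** Lemma 4 now gives $|\mathbb Ef(x)-\mathbb Ef(g)|\lesssim N^{-1/6}$. Step 3 applies equally with $\varphi$ replaced by $1$, so the same bound holds for $f_0$. By (2), $\mathbb Ef_0(x)\to1$. Taking expectations in (3) for both $x$ and $g$ proves the theorem. ∎

## 4. The Gaussian bounds

In this section $X$ is Gaussian. Put $M=XX^*/p$ and $S(\zeta)=M(\zeta-M)^{-1}$, and let $T(\zeta)$ be the upper left $r\times r$ block of $S(\zeta)$. Set

$$
\eta_0=\ell N^{-2/3},\qquad z_0=\rho+\eta_0,\qquad\kappa=\ell^2N^{-1/2}.
$$

By (G3), w.h.p.

$$
\rho-\eta_0<\lambda_K(M)\le\lambda_1(M)<\rho+\eta_0/2. \tag{6}
$$

**Lemma 7.** *With high probability,*
$$
\operatorname{Tr}S(z_0)\le CN,\qquad \|T(z_0)-y^{-1/2}\|=o(1),\qquad c\kappa^{-1/2}\le-T'(z_0)\le C\kappa^{3/2}\eta_0^{-2}.
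$$

*Proof.* We first work at distance $\kappa$ from the edge, where crude concentration suffices. We claim that for each deterministic unit vector $u$ (real in the real case), with probability at least $1-e^{-c\ell^2}$,

$$
u^*S(\rho+j\kappa)u=y^{-1/2}-y^{-3/4}\sqrt{j\kappa}+O(\sqrt\kappa/\ell),\qquad j=1,2. \tag{7}
$$

By rotation invariance we may take $u=e_1$. Let $\beta=1$ in the real case and $\beta=2$ in the complex case. Householder bidiagonalization [DE; BV, Section 2.2] conjugates $M$ to $BB^*$ by a unitary matrix that fixes $e_1$. Here $B$ is an $N\times N$ lower bidiagonal matrix with chi-distributed entries

$$
B_{ii}\sim\chi_{\beta(p-i+1)}/\sqrt{\beta p},\qquad B_{i+1,i}\sim\chi_{\beta(N-i)}/\sqrt{\beta p}.
$$

Let $J$ be the semi-infinite lower bidiagonal matrix with $1$ on the diagonal and $\sqrt y$ below it. Then $\|J\|^2\le\rho$. Put $b_s=((JJ^*)^s)_{11}\le\rho^s$. Since $J^*e_1=e_1$, for $\zeta>\rho$ we have

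$$
t(\zeta):=\sum_{s\ge1}b_s\zeta^{-s}=\big((\zeta-J^*J)^{-1}\big)_{11}.
$$

The matrix $J^*J$ is tridiagonal, with $1+y$ on the diagonal and $\sqrt y$ beside it. Schur's formula gives $t=1/(\zeta-1-y-yt)$. The root that vanishes at infinity is

$$
t(\rho+\varepsilon)=\frac{2\sqrt y+\varepsilon-\sqrt{4\sqrt y\,\varepsilon+\varepsilon^2}}{2y}=y^{-1/2}-y^{-3/4}\sqrt\varepsilon+O(\varepsilon). \tag{8}
$$

Let $\delta=\ell N^{-1/2}=\kappa/\ell$. Gaussian concentration gives $\mathbb P(|\chi_d-\sqrt d|>\ell)\le e^{-c\ell^2}$ for every $d$. So with probability at least $1-e^{-c\ell^2}$, all entries satisfy $0\le B_{ab}\le(1+C\delta)J_{ab}$, and those in the first $\sqrt N$ rows satisfy $B_{ab}\ge(1-C\delta)J_{ab}$. On this event $\|M\|<\rho+\kappa$, and

$$
(M^s)_{11}\le(1+C\delta)^sb_s\quad(s\ge1),\qquad (M^s)_{11}\ge(1-C\delta)^sb_s\quad(s\le\sqrt N).
$$

For $\zeta=\rho+j\kappa$, summing $S(\zeta)_{11}=\sum_{s\ge1}(M^s)_{11}\zeta^{-s}$ gives

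$$
t\Big(\frac\zeta{1-C\delta}\Big)-\sum_{s>\sqrt N}(\rho/\zeta)^s\le S(\zeta)_{11}\le t\Big(\frac\zeta{1+C\delta}\Big).
$$

The tail sum is at most $C\kappa^{-1}e^{-c\ell^2}$. So (8) proves (7).

Now apply (7) to all $e_i$, and to the finitely many vectors needed to recover $T$ by polarization. Put $\Delta=S(\rho+\kappa)-S(\rho+2\kappa)$. Then w.h.p. all diagonal entries of $\Delta$, and all eigenvalues of its upper left $r\times r$ block, lie in $[c\sqrt\kappa,C\sqrt\kappa]$.

By (6), every eigenvalue $\lambda$ of $M$ satisfies

$$
1\le\frac{\rho+j\kappa-\lambda}{z_0-\lambda}\le\frac{4\kappa}{\eta_0},\qquad j=1,2.
$$

The corresponding eigenvalue of $\Delta$ is $\kappa\lambda/[(\rho+\kappa-\lambda)(\rho+2\kappa-\lambda)]$. Comparing functions of $M$ eigenvalue by eigenvalue gives

$$
\frac\Delta\kappa\le-S'(z_0)\le\frac{16\kappa}{\eta_0^2}\Delta,\qquad 0\le S(z_0)-S(\rho+\kappa)\le\frac{4\kappa}{\eta_0}\Delta .
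$$

The first pair of inequalities gives the bounds on $T'(z_0)$. The second pair and (7) give the other two claims, because $\kappa^{3/2}/\eta_0=\ell^2N^{-1/12}\to0$. ∎

We now add the spikes. Let $W$ consist of the first $r$ columns of $M^{1/2}$, and put $\Theta=\operatorname{diag}(\pi_a-1)_{a\le r}$. Then $V$ has the same eigenvalues as

$$
\widetilde V=M^{1/2}\Sigma M^{1/2}=M+W\Theta W^*.
$$

For $\zeta>\lambda_1(M)$, put $G=(\zeta-M)^{-1}$, so that $T=W^*GW$ and $-T'=W^*G^2W$. Then

$$
\zeta>\lambda_1(V)\iff\|G^{1/2}W\Theta^{1/2}\|<1\iff T(\zeta)<\Theta^{-1}. \tag{9}
$$

When these conditions hold, the Woodbury identity reads

$$
(\zeta-\widetilde V)^{-1}=G+GWZW^*G,\qquad Z=\big(\Theta^{-1}-T(\zeta)\big)^{-1}. \tag{10}
$$

**Proof of Proposition 3.** By tightness, w.h.p. $\lambda_1(V)<z-\eta/2$. Hence $x\in\Omega$ and $\|R\|\le C/\eta$.

*Indices $i>r$.* Interlacing gives $\lambda_{j+r}(V)\le\lambda_j(M)$. In both cases $z\ge z_0$, and $z_0(z_0-M)^{-1}=1+S(z_0)$. So by Lemma 7,

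$$
\operatorname{Tr}R=2\sqrt z\operatorname{Tr}(z-V)^{-1}+\frac{p-N}{\sqrt z}\le C\Big(\frac r\eta+\operatorname{Tr}(z_0-M)^{-1}+N\Big)\le CN.
$$

The law of $H$ is invariant under rotations of the last $N-r$ rows of $X$ and of its $p$ columns. Applying independent Haar rotations preserves the spectrum and replaces $R_{ii}$ by $u^*Ru$. Here $u$ is independent of $H$ and uniform on the unit sphere of a subspace of dimension at least $N-r$.

For each fixed unit vector $v$, we have $\mathbb P(|u^*v|^2>\ell^2/N)\le e^{-c\ell^2}$. Take a union bound over an eigenbasis of $R$ and over $i$. It follows that w.h.p.

$$
\max_{i>r}R_{ii}\le\ell^2N^{-1}\operatorname{Tr}R\le C\ell^2.
$$

*Indices $i\le r$ in the edge case.* Here $z=z_0$ and $\eta=\eta_0$. Use (9) at $z-\eta/2$, then the convexity of $T$, then Lemma 7:

$$
\Theta^{-1}-T(z)\ge T(z-\eta/2)-T(z)\ge-\tfrac\eta2T'(z)\ge c\eta\kappa^{-1/2}=cN^{-5/12}.
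$$

So $\|Z\|\le CN^{5/12}$ at $\zeta=z$. We also have

$$
V(z-V)^{-1}=\Sigma^{1/2}M^{1/2}(z-\widetilde V)^{-1}M^{1/2}\Sigma^{1/2}.
$$

By (10) and $\|T(z)\|\le C$, for $i\le r$,

$$
\sqrt z\,R_{ii}=1+\big(V(z-V)^{-1}\big)_{ii}=1+\pi_i\,(T+TZT)_{ii}\le CN^{5/12}.
$$

This completes the proof. ∎

## 5. Proof of Theorem 1

The factors $\sigma_N$ and, in (i), $\sqrt{p/N}/\varsigma$ converge to positive constants, so they do not affect the use of Theorem 2.

Part (i) follows from (G1) and the outlier case of Theorem 2 with $\lambda_*=\tau$. This choice is allowed because $\tau=1+y+(\pi_1-1)+y/(\pi_1-1)\ge\rho$. Part (ii) follows from (G2) and the edge case.

For (iii), by (G3) and the edge case it suffices to show that for Gaussian $X$ and $i\le K$, w.h.p. $\lambda_i(V)-\lambda_i(M)=o(N^{-2/3})$. We may assume $r\ge1$.

Since $\pi_1<\pi_c$, Lemma 7 gives $\Theta^{-1}-T(z_0)\ge c$ w.h.p. By (9), $z_0>\lambda_1(V)$. By (10) and Weyl's inequality,

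$$
0\le\frac1{z_0-\lambda_i(V)}-\frac1{z_0-\lambda_i(M)}\le C\|GW\|^2=C\|T'(z_0)\|\le C\kappa^{3/2}\eta_0^{-2}.
$$

By (6), both denominators are at most $2\eta_0$. Therefore

$$
0\le\lambda_i(V)-\lambda_i(M)\le C\kappa^{3/2}=C\ell^3N^{-3/4}=o(N^{-2/3}).
$$

This proves (iii). ∎

## Appendix: the Gaussian outlier law

Published forms of (G1) differ in their centering and in their assumptions on $\gamma$ and $k$. We recall the argument of [Pa, BY] to confirm the form used here.

Let $X_1$ consist of the first $r$ rows of the Gaussian matrix $X$, and $X_2$ of the others. Put

$$
M_2=X_2^*X_2/p,\qquad \Pi=\operatorname{diag}(\pi_a)_{a\le r},\qquad L(\zeta)=p^{-1}X_1(\zeta-M_2)^{-1}X_1^* .
$$

The nonzero eigenvalues of $V$ are those of $M_2+X_1^*\Pi X_1/p$. So for $\zeta>\lambda_1(M_2)$ and $i\le r$, Sylvester's law of inertia gives

$$
\lambda_i(V)>\zeta\iff\lambda_i\big(L(\zeta)-\Pi^{-1}\big)>0. \tag{11}
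$$

By (G3), w.h.p. $\tau-\lambda_1(M_2)\ge c$. The Marchenko–Pastur law, with the error bound of [BS], gives

$$
p^{-1}\operatorname{Tr}(\zeta-M_2)^{-1}=s(\zeta)+O_{\mathbb P}(1/N)
$$

uniformly in a complex neighbourhood of $\lim\tau$. Here $s$ is the solution of $\zeta=1/s+y/(1-s)$ that vanishes at infinity. In particular, $s(\tau)=1/\pi_1$ and $s'(\tau)=-\varsigma^{-2}$.

Conditionally on $X_2$, we have $L(\zeta)=p^{-1}\sum_j g_jg_j^*/(\zeta-\lambda_j(M_2))$, with independent standard Gaussian $r$-vectors $g_j$. Apply the central limit theorem to $L(\tau)$ and the law of large numbers to $L'(\tau)$, and note that $L''=O_{\mathbb P}(1)$ near $\tau$. Jointly for finitely many $t$, this gives

$$
\varsigma\sqrt p\,\big(L(\tau+t\varsigma/\sqrt p)-\pi_1^{-1}\big)\Rightarrow\Gamma-t,
$$

where $\Gamma$ is an $r\times r$ GOE or GUE matrix with off-diagonal variance $1$.

The first $k$ entries of the diagonal matrix $\varsigma\sqrt p\,(\Pi^{-1}-\pi_1^{-1})$ vanish, and the others tend to $+\infty$. Hence, at $\zeta=\tau+t\varsigma/\sqrt p$, the $k$ largest eigenvalues of $\varsigma\sqrt p\,(L(\zeta)-\Pi^{-1})$ converge to those of the upper left $k\times k$ block of $\Gamma-t$. Together with (11), this is (G1).
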